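# Smooth and symplectic quasi-simplicity for symmetric K3-surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite groups acting on K3-surfaces by holomorphic and anti-holomorphic maps. Degtyarev, Itenberg, and Kharlamov proved that the homological type determines such an action, up to deformation and complex conjugation, if the action is holomorphic or acts on the holomorphic 2-form through a character of order at most two. We extend this to characters of order any power of two. For arbitrary characters, where the homological type does not suffice, we prove that the diffeomorphism type determines the action outside an explicit exceptional class; in particular, it does so for all but nine values of the order. In the symplectic category there are no exceptions: symplectic and complex deformation equivalence coincide.

## 1. Introduction

### 1.1. Questions

Degtyarev, Itenberg, and Kharlamov [DIK] asked whether K3-surfaces with finite group actions are *weakly quasi-simple*, *i.e.*, whether the differential topology of an action determines it up to equivariant deformation and complex conjugation. They proved this when the action is holomorphic or its fundamental representation is real. In these cases the induced action in the homology is enough.

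In the remaining case the period space is divided by walls. They constructed actions of the dihedral group of order six that share their homological type but are not equivalent even up to conjugation, and they left the question open. This remaining case is the subject of the present paper.

### 1.2. Related results

Holomorphic non-symplectic actions have since been classified by Brandhorst and Hofmann [BH], and real K3-surfaces with a non-symplectic involution were studied by Nikulin and Saito [NS]. Finiteness results for Klein actions on a given hyperkähler manifold are due to Cattaneo and Fu [CF]. For special families, the division of a real ball quotient into chambers has been described explicitly; see, *e.g.*, Allcock, Carlson, and Toledo [ACT]. We know of no general quasi-simplicity result beyond [DIK].

### 1.3. Terminology convention

Fix a finite group $G$ and a homomorphism $\kappa\colon G\to\{\pm1\}$ with kernel $G^0$. A *Klein action* is an action in which $G^0$ acts holomorphically and all other elements act anti-holomorphically. Actions that we compare have the same $\kappa$, and we may and do assume them faithful.

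The *fundamental representation* $\rho\colon G^0\to S^1$ is given by $g^*\omega=\rho(g)\omega$, where $\omega$ is a holomorphic 2-form. Put $N=\operatorname{Ker}\rho$ and call $n=[G^0:N]$ the *order* of the action. The *homological type* is the isomorphism class of the $G$-lattice $H_2(X)$. Deformation equivalence is always equivariant, as in [DIK]. Kähler forms $\Gamma$ are assumed to satisfy $g^*\Gamma=\kappa(g)\Gamma$.

Actions on $X$ and $X'$ are *diffeomorphic* if there is an equivariant diffeomorphism $f\colon X\to X'$. They are *symplectically equivalent* if, for some such $f$, a Kähler form of $X$ is joined to the pull-back of a Kähler form of $X'$ by a path of symplectic forms $\Gamma_t$ with $g^*\Gamma_t=\kappa(g)\Gamma_t$.

Let $B\subset X$ be the union of the curves fixed pointwise by nontrivial elements of $G^0$. A component of $B$ is an *odd curve* if its pointwise stabilizer has odd order. A connected component of the fixed point set of an anti-holomorphic element is *loose* if it is a point, or a sphere disjoint from $B$.

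### 1.4. The principal results

Let $X$ and $X'$ be K3-surfaces with Klein actions of $G$.

**1.4.1. Theorem.** *If the actions have the same homological type and their order is a power of two, then $X$ or $\bar X$ is deformation equivalent to $X'$.*

For order three this fails, see [DIK, 6.1]. Call an action *exceptional* if it satisfies **all three** of the following conditions:

1. its order is one of $3,5,6,7,9,10,12,14,18$;
2. there is an odd curve whose image in $X/N$ is irrational;
3. some anti-holomorphic element has a loose component.

**1.4.2. Quasi-simplicity Theorem.** *If the actions are diffeomorphic and the action on $X$ is not exceptional, then $X$ or $\bar X$ is deformation equivalent to $X'$.*

**1.4.3. Symplectic Quasi-simplicity Theorem.** *Two Klein actions of a finite group on K3-surfaces are deformation equivalent if and only if they are symplectically equivalent.*

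**Remark.** Theorem 1.4.2 falls short of a complete answer in the smooth category: we neither prove nor disprove weak quasi-simplicity for exceptional actions. The remaining difficulty is described in 5.2.

### 1.5. Idea of the proof

We join the periods of $X$ and $X'$ by a segment and examine the walls that it crosses. If the order is a power of two, every wall is a mirror and can be folded, as in [DIK, §3]. The argument uses regular vectors in the manner of Springer [Sp].

In general, a wall defined by a root that is fixed by an anti-holomorphic element is detected by Baraglia's equivariant Seiberg–Witten invariants [Ba]. The idea that gauge theory makes a chamber a smooth invariant goes back to Donaldson and to Friedman and Morgan [FM]. All other walls turn out to be of a single type, $A_{d-1}$ with $d$ odd. In the symplectic category we detect them by a variant of the method of Kronheimer [Kr] and Smirnov [Sm]. In the smooth category we use the areas of discs in the real part and a surgery on the quotient $X/N$.

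### 1.6. Contents of the paper

In Section 2 we classify the walls and prove Theorem 1.4.1. Section 3 contains the gauge theory and the proof of Theorem 1.4.3. In Section 4 we study the degenerations at the walls of type $A_{d-1}$, and in Section 5 we prove Theorem 1.4.2.

### 1.7. Common notation

We identify $H_2$ and $H^2$ by Poincaré duality. A *root* is a class of square $-2$. We write $W(R)$ for the Weyl group of a root system $R$ and call its Weyl chambers *cameras*. The dihedral group of order $2n$ is $\mathbb D_n$, and $\varphi$ is the Euler function.

## 2. Walls

The cases $\kappa=1$ and $n\le2$ of Theorems 1.4.1 and 1.4.2 are contained in [DIK]. Unless stated otherwise, we assume from now on that $\kappa\ne1$ and $n\ge3$.

### 2.1. Periods

Put $L=H_2(X)$, with the untwisted action of $G$. Let $\omega_0\colon L\to\mathbb C$ be the class of a holomorphic form and $\gamma\colon L\to\mathbb R$ a Kähler class. The map $\omega_0$ is equivariant with respect to an action of $G$ on $\mathbb C$ through $G/N=\mathbb D_n\subset O(2)$, in which the anti-holomorphic elements act as reflections. Put
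$$V=\operatorname{Hom}_G(L,\mathbb C),\qquad V_\kappa=\operatorname{Hom}_G(L,\mathbb R_\kappa).$$
For $\omega,\omega'\in V$ one has $\omega\cdot\omega'=0$ and $\omega\cdot\bar\omega'\in\mathbb R$. The latter product on $V$ and the intersection form on $V_\kappa$ are hyperbolic. Fix the halves of their positive cones that contain $\omega_0$ and $\gamma$.

By the Torelli theorem and the surjectivity of the period map, the pairs in these cones that have no root in their common kernel parametrize a smooth family of marked Kähler K3-surfaces with Klein actions, see [DIK, 4.3].

Let $\Delta$ be the set of roots annihilated by $V_\kappa$. For $v\in\Delta$ one has $\omega_0(v)\neq0$, so the subspace $\{\omega\in V\mid\omega(v)=0\}$ has codimension one or two. These subspaces form a locally finite family in the positive cone. Those of codimension one that meet the cone are the *walls*; they divide the cone into *chambers*.

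Let $\psi\colon H_2(X')\to L$ be an equivariant isometry. The representations of $G$ on any two invariant positive 3-spaces are isomorphic. Hence, after replacing $X'$ with $\bar X'$ and $\psi$ with $-\psi$ if necessary, $X'$ has a Kähler class $\gamma'$ and a holomorphic form $\omega_1$ in the chosen cones.

By Donaldson's theorem [Do], diffeomorphisms of K3-surfaces respect the orientation $(\operatorname{Re}\omega,\operatorname{Im}\omega,\gamma)$ of the positive 3-spaces. So the second replacement is not needed if $\psi$ is induced by a diffeomorphism. Neither replacement is needed if $\psi$ is induced by a symplectic equivalence, since then $\gamma'$ is in the right cone from the start.

Perturb the periods so that:

- $\gamma$ annihilates no root outside $\Delta$;
- $\omega_1$ annihilates only those vectors of $L$ that are annihilated by all of $V$;
- the segment $\omega_t=(1-t)\omega_0+t\omega_1$ avoids the subspaces of codimension two and crosses the walls one at a time.

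For $\omega_t$ off the walls, let $X_t$ be the marked surface with periods $(\gamma,\omega_t)$. Thus $X_0=X$.

**2.1.1. Lemma.** *The surfaces $X_1$ and $X'$ are equivariantly isomorphic. Hence $X$ and $X'$ are deformation equivalent if the segment crosses no wall. If $\psi$ is induced by an equivariant diffeomorphism, then there is an equivariant diffeomorphism $f\colon X_0\to X_1$ such that $\omega\circ f_*=\omega$ for all $\omega\in V$.*

*Proof.* A unique element $w$ of the Weyl group of $\operatorname{Pic}X'=\operatorname{Ker}\omega_1$ takes the Kähler cone of $X'$ to that of $X_1$. Both cones are invariant under the maps $\kappa(g)g$, so $w$ commutes with $G$. By the Torelli theorem, $w$ is induced by an equivariant isomorphism. It acts trivially on $V$ by the choice of $\omega_1$. ∎

### 2.2. The root system of a wall

Fix a wall and let $R$ be the lattice generated by the roots of $\Delta$ that define it. This is a $G$-invariant negative definite root system, and
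$$\operatorname{Hom}_G(R,\mathbb C)=\mathbb R\zeta,\qquad \operatorname{Hom}_G(R,\mathbb R_\kappa)=0,$$
where $\zeta=\omega_0|_R$ vanishes on no root.

Hence $G$ permutes the irreducible components of $R$ transitively. Let $R_1$ be a component and $H$ its stabilizer. The same two equalities hold for $H$ and $R_1$. Since $\operatorname{Hom}_H(R_1,\mathbb C)$ is not a complex vector space, $H$ contains anti-holomorphic elements. Its image in $O(2)$ is therefore $\mathbb D_m$ for some $m\mid n$.

A generic real projection of $\zeta$ lies inside a camera. Thus:

$(*)$ *An automorphism of $R_1$ that preserves $\zeta$ preserves a camera. If it belongs to $W(R_1)$, it is trivial.*

Recall also that $\operatorname{Aut}R_1/W(R_1)$ has order at most two unless $R_1=D_4$, in which case it is the symmetric group $S_3$.

**2.2.1. Proposition.** *If $m\le2$ or $4\mid m$, then some element of $W(R)$ commutes with $G$ and acts on $V$ as the reflection in the wall.*

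*Proof.* We first find $w\in W(R_1)$ with $\zeta\circ w=-\zeta$.

If $4\mid m$, choose $r\in H$ of order a power of two acting on $\mathbb C$ as $\pm i$, and put $w=r^2$.

If $m\le2$, then $\mathbb C$ is a sum of two real characters of $H$. So $\zeta$ takes its values in a line, on which $H$ acts by a character $\varepsilon$. The maps $\varepsilon(h)h$ preserve the camera containing $\zeta$, and so they commute with the corresponding longest element $w$. Thus $\zeta\circ w$ is equivariant and lies in the opposite camera, whence $\zeta\circ w=-\zeta$.

By $(*)$, $w$ commutes with $H$. The product of its conjugates over $G/H$ commutes with $G$, fixes the wall pointwise, and reverses $\zeta$. ∎

*Proof of Theorem 1.4.1.* By 2.2.1, every wall is the mirror of an equivariant automorphism of $L$ that acts trivially on $V_\kappa$. These reflections generate a group that is transitive on the chambers. Composing $\psi$ with one of its elements, we place $\omega_0$ and $\omega_1$ in the same chamber and apply 2.1.1. ∎

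### 2.3. Hidden walls

Call a wall *visible* if some root of $R$ is fixed by an anti-holomorphic element of $G$, and *hidden* otherwise.

**2.3.1. Proposition.** *For a hidden wall, $m=d$ is odd, $d\ge3$, and $R_1=A_{d-1}$. The group $H$ acts on $R_1$ through $W(R_1)$, and each anti-holomorphic element of $H$ takes some root to its negative.*

*Proof.* Let $c\in H$ be anti-holomorphic. We claim that $-c$ preserves a camera of $R_1$. Note that $c^2$ preserves $\zeta$.

If $c^2\in W(R_1)$, then $c$ is an involution on $R_1$ by $(*)$. Its $(+1)$-eigenspace contains no root. So its $(-1)$-eigenspace lies in no mirror, and the claim follows.

Otherwise $R_1=D_4$ and $c$ has order three modulo $W(R_1)$. Write $c=c'c''$, where the order of $c'$ is a power of two and $c''$ is a power of $c^2$ of odd order. Then $-c'\in W(R_1)$, and $-c'$ preserves a camera by the previous case. Hence $-c'=1$ and $-c=c''$ on $R_1$. The claim now follows from $(*)$.

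Thus $-c$ is a symmetry of the Dynkin diagram, and $\operatorname{tr}c$ is minus the number of its fixed vertices. The mean value of $\operatorname{tr}c$ over the anti-holomorphic elements of $H$ equals $\mu_1-\mu_\kappa$, where $\mu_1$ and $\mu_\kappa$ are the multiplicities of the characters $1$ and $\kappa$ in $R_1\otimes\mathbb R$. As $\mu_\kappa=0$, we conclude that $\mu_1=0$ and that no $-c$ fixes a vertex.

This is possible only for $R_1=A_{d-1}$ with $d$ odd, and then each $c$ is the longest element of $W(R_1)$ with respect to some camera. In particular, $c$ reverses the highest root. Since $H$ is generated by its anti-holomorphic elements, it acts through $W(R_1)=S_d$. It does so transitively, because $\mu_1=0$.

Finally, write the roots as $e_i-e_j$ and put $\zeta(e_i-e_j)=z_i-z_j$ with $\sum z_i=0$. The points $z_i$ are distinct and form an orbit of $\mathbb D_m$ in $\mathbb C$. Since their number is odd, $d=m$. ∎

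## 3. Seiberg–Witten obstructions

For a root $v$ on a K3-surface, let $\mathfrak s_v$ be the $\mathrm{spin}^c$ structure with $c_1=2v$. Its Dirac operator has complex index $1$, and its moduli space has expected dimension $-2$.

If $c$ is an anti-holomorphic automorphism of finite order, we call a holomorphic form *$c$-real* if $c^*\omega=\bar\omega$. Given $c\in G\smallsetminus G^0$, we can multiply all the forms $\omega_t$ by one constant to make them $c$-real. Then $\operatorname{Re}\omega_0\cdot\operatorname{Re}\omega_1>0$ and $\operatorname{Im}\omega_0\cdot\operatorname{Im}\omega_1>0$.

### 3.1. Invariant roots

We use the following special case of the results of Baraglia [Ba, 1.2]. Let a finite cyclic group $K$ act smoothly on a K3-surface, fixing $v$, preserving the orientation of $H^+$, and with $\dim(H^+)^K=1$. To each of the two rays $\ell\subset(H^+)^K$ there corresponds a class $SW^\ell(\mathfrak s_v)\in H^2(K;\mathbb Z)$, invariant under equivariant diffeomorphisms, with the following properties:

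- $SW^\ell(\mathfrak s_v)-SW^{-\ell}(\mathfrak s_v)$ is, up to sign, the Euler class of $H^+/(H^+)^K$;
- $SW^\ell(\mathfrak s_v)=0$ if $K$ preserves a Kähler structure whose class lies in $\ell$ and for which $v$ is not effective.

**3.1.1. Lemma.** *Let $Z$ and $Z'$ be K3-surfaces with anti-holomorphic automorphisms $c$, $c'$ of finite order, and let $f\colon Z\to Z'$ be a diffeomorphism with $fc=c'f$. Let $\omega$ and $\omega'$ be $c$-real and $c'$-real forms with $\operatorname{Re}\omega\cdot f^*\operatorname{Re}\omega'>0$. If $v$ is a root with $c_*v=v$, then the real numbers $\omega(v)$ and $\omega'(f_*v)$ are not of opposite signs.*

*Proof.* Choose an invariant Ricci-flat Kähler metric on $Z$. It has parallel complex structures $\pm J$ with Kähler forms positive multiples of $\pm\operatorname{Re}\omega$, and $K=\langle c\rangle$ preserves them. The quotient $H^+/(H^+)^K$ is a complex line on which $c$ acts as $-1$. Its Euler class in $H^2(K;\mathbb Z)=\operatorname{Hom}(K,S^1)$ is therefore nonzero.

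Let $\ell$ be the ray of $\operatorname{Re}\omega$. By assumption, it corresponds under $f$ to the ray of $\operatorname{Re}\omega'$. Suppose, say, that $\omega(v)>0>\omega'(f_*v)$. Then $v$ is not effective on $(Z,-J)$, so $SW^{-\ell}(\mathfrak s_v)=0$. Likewise $f_*v$ is not effective on $(Z',J')$, so $SW^{\ell}(\mathfrak s_v)=0$. This contradicts the first property above. ∎

**3.1.2. Corollary.** *If $\psi$ is induced by an equivariant diffeomorphism, then every wall crossed by the segment is hidden.* ∎

### 3.2. Anti-invariant roots

**3.2.1. Lemma.** *Let $\psi$ be induced by a symplectic equivalence. Let $v\in\Delta$ and $c\in G\smallsetminus G^0$ satisfy $c_*v=-v$, and let $\omega_0,\omega_1$ be $c$-real. Then $\operatorname{Im}\omega_0(v)$ and $\operatorname{Im}\omega_1(v)$ have the same sign.*

*Proof.* Identify the two manifolds by the equivalence, and let $\Gamma_t$ be the path of symplectic forms. Choose compatible almost complex structures $J_t$ that are reversed by $c$ and equal the given complex structures for $t=0,1$. The associated metrics $g_t$ are $c$-invariant.

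The space of harmonic self-dual forms splits as
$$H^+_t=\mathbb R\Gamma_t\oplus\ell_t^+\oplus\ell_t^-,$$
where $c$ acts on the line $\ell_t^\pm$ by $\pm1$. Since $[\Gamma_t]\in V_\kappa$, the projection $v_t^+$ of $v$ to $H_t^+$ lies in $\ell_t^-$. The positive class $\operatorname{Im}\omega_0$ is orthogonal to $\Gamma_t$ and to $\ell_t^+$. Hence it pairs nontrivially with $\ell_t^-$ and orients this line. If the lemma is false, then $v_0^+$ and $v_1^+$ have opposite signs.

Consider the Seiberg–Witten equations $D_A\Phi=0$, $F_A^+=q(\Phi)+i\eta$ for $\mathfrak s_v$ over the rectangle $Q=[0,1]\times[-\Lambda,\Lambda]$, with the metrics $g_t$ and the perturbations
$$\eta(t,\lambda)=\lambda(\Gamma_t-\mu_t/\Lambda).$$
Here $i\mu_t$ is the self-dual curvature of the canonical connection on the anticanonical bundle of $J_t$. Its harmonic part is zero.

For large $\Lambda$ there are no solutions over $\partial Q$. On the sides $\lambda=\mp\Lambda$ we have Taubes' perturbations for the forms $\pm\Gamma_t$. By [Ta], a nonzero class $v$ with $\Gamma_t(v)=0$ then admits no solutions, uniformly in $t$ (see also [Sm, §§4–5]). On the sides $t=0,1$ the metric is Kähler and $\eta$ has type $(1,1)$. A solution would force $v$ to have type $(1,1)$, whereas $\omega_t(v)\ne0$.

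Reducible solutions occur exactly where
$$\theta=\eta^{\mathrm{harm}}+4\pi v_t^+\in H_t^+$$
vanishes. On $Q$ one has $\theta=\lambda\Gamma_t+4\pi v^+_t$. This vector lies in the plane $\Pi_t=\mathbb R\Gamma_t\oplus\ell_t^-$ and winds once around the origin along $\partial Q$.

Perturb $\eta$ in the interior of $Q$ to a generic family $Q^+$, which has no reducible solutions and finitely many irreducible ones, all regular. Pull-back by $c$, followed by charge conjugation, preserves $\mathfrak s_v$ and replaces $\eta$ with $-c^*\eta$. It fixes the unperturbed family and takes $Q^+$ to a family $Q^-$ with the same boundary and the same number of solutions. Thus the number of solutions over the sphere $Q^+\cup Q^-$ is even.

On the other hand, the values of $\theta$ on $Q^-$ are the mirror images in $\Pi_t$ of its values on $Q^+$. Hence $\theta/|\theta|\colon Q^+\cup Q^-\to S^2$ has odd degree.

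We now apply the family wall crossing formula [LL, §4] with $b_1=0$, $b_+=3$, and Dirac index $1$. Over a 2-sphere of parameters on a fixed manifold, the number of solutions changes by one each time this degree does. It is zero for a generic constant family. So the number of solutions is congruent to the degree modulo two, a contradiction. ∎

### 3.3. Proof of Theorem 1.4.3

A smooth equivariant family of K3-surfaces carries a smooth family of Kähler forms, and over a path it is equivariantly trivial. So deformation equivalent actions are symplectically equivalent.

For the converse, first let $\kappa\ne1$ and $n\ge3$. The segment crosses no visible wall by 3.1.2, and no hidden wall by 2.3.1 and 3.2.1. Hence 2.1.1 applies, and no complex conjugation is needed.

In the remaining cases we use [DIK, 4.4]. The moduli space of a given homological type is connected if $\rho=1$. Otherwise it is a quotient of $M\times S^0$, where $M$ is connected and $S^0$ records the half of the positive cone of $V_\kappa$ that contains the Kähler class. A symplectic equivalence preserves this half. By [Do], it also respects the orientation condition imposed on markings in [DIK]. ∎

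## 4. Degenerations

In this section $f\colon X_0\to X_1$ is the diffeomorphism of 2.1.1. By 3.1.2, all the walls crossed by the segment are hidden.

### 4.1. The local model

Let the segment cross a wall at $t=t_*$, and keep the notation of 2.2 and 2.3.

**4.1.1. Lemma.** *Near $t_*$, the surfaces $X_t$ are the fibers of an equivariant family whose central fiber has one singular point for each component of $R$. Near the point corresponding to $R_1$, the family is*
$$xy=z^d-\tau(t),$$
*where $\tau$ is real and changes sign at $t_*$. The elements of $H$ act by maps*
$$(x,y,z)\mapsto(ax,a^{-1}y,\xi z)\quad\text{or}\quad(x,y,z)\mapsto(a\bar y,a^{-1}\bar x,\xi\bar z),\qquad |a|=1,\ \xi^d=1.$$
*The group $H$ contains an element $\sigma\colon(x,y,z)\mapsto(x,y,\xi z)$ of order $d$.*

*Proof.* Choose an integral class $h\in V_\kappa$ so close to the ray of $\gamma$ that the roots annihilated by $h$ and $\omega_{t_*}$ are those of $R$. Let $t$ vary in a small complex disc about $t_*$. Take a holomorphic family of marked K3-surfaces with periods $\omega_t$ on which $h$ is nef, and pass to the ample models defined by $h$. This contracts the curves generating $R$ in the central fiber and changes no other fiber. By the Torelli theorem, $G$ acts on the resulting family, and the anti-holomorphic elements cover $t\mapsto\bar t$.

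The singular point is $\mathbb C^2/\mathbb Z_d$, where $\mathbb Z_d$ acts by the matrices $\operatorname{diag}(\epsilon,\epsilon^{-1})$. Lift the action of $H$ to $\mathbb C^2$ and linearize it. Since $H$ acts through $W(R_1)$, it acts trivially on the discriminant group of $R_1$, which is the fundamental group $\mathbb Z_d$ of the link. So the lifts commute with $\mathbb Z_d$ and have the form
$$(u_1,u_2)\mapsto(\alpha u_1,\beta u_2)\quad\text{or}\quad(u_1,u_2)\mapsto(\alpha\bar u_2,\beta\bar u_1).$$
In the first case $\alpha\beta$ is the value of $\rho$, a $d$-th root of unity. After rescaling the coordinates, $(\alpha\beta)^d=1$ in the second case as well. Putting $x=u_1^d$, $y=u_2^d$, $z=u_1u_2$, we obtain the stated action.

By equivariant versality ([Ri]; the averaging argument allows anti-holomorphic elements as well), the family is induced from
$$xy=z^d+\sum_{j\le d-2}a_jz^j.$$
The holomorphic elements of $H$ act trivially on $t$, so only $a_0=-\tau$ survives. The anti-holomorphic elements make it real for real $t$. The periods of the vanishing cycles are of size $|\tau|^{1/d}$ and are linear in $t-t_*$. Hence $\tau$ vanishes to the odd order $d$.

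Finally, the commutator of an anti-holomorphic element with a holomorphic one whose $\xi$ is primitive has $a=1$ and $\xi$ primitive. This is $\sigma$. ∎

We record what the model gives for real $\tau\ne0$. The only part of $B$ in the Milnor fiber is $\{z=0\}$. It belongs to an odd curve $C$ with pointwise stabilizer $\langle\sigma\rangle$. The disc
$$D=\{|x|=|y|,\ z\text{ real, between }0\text{ and }\tau^{1/d}\}$$
is bounded by a circle $O\subset C$. The cycle $D-\sigma D$ represents a root $v$, whose $\sigma$-translates generate $R_1$.

Every anti-holomorphic element of $H$ is conjugate to an element $c$ with $\xi=1$. Such a $c$ acts on $D$ as the rotation by $-a\operatorname{sgn}\tau$. There are two possibilities.

- If $c$ is not an involution, it has an isolated fixed point, the center of $D$.
- If $c$ is an involution, then $a=\pm1$, and its fixed point set is the disc $a|x|^2=z^d-\tau$, $z\in\mathbb R$. For one sign of $\tau$ this disc misses $B$. For the other it contains $D$ and meets $B$ along $O$.

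### 4.2. Ovals

Let $c\in G$ be an anti-holomorphic involution, and make the forms $\omega_t$ $c$-real. Then $\omega_t$ restricts to an area form on the real part $X^c_t$, and we orient $X_t^c$ by it. An *oval* is a circle that is a connected component of $X_t^c\cap B$.

By 4.1, the topology of $X_t^c$ does not change along the segment. The set $X_t^c\cap B$ changes only by births and deaths of small ovals.

**4.2.1. Lemma.** *Let $D$ be a disc in $X_0^c$ or $X_1^c$ whose boundary is fixed pointwise by an element $\sigma\in G^0\smallsetminus N$, and let $v=[D-\sigma D]$. Then $\omega_0(v)/\omega_1(v)>0$.*

*Proof.* We claim that $f$ preserves the orientation of each component $F$ of $X_0^c$. Since $F$ is Lagrangian, $F^2=-\chi(F)$. If $F$ is a sphere, its class is an invariant root and 3.1.1 applies. Otherwise $F^2\ge0$. Then $[F]$ lies in the closure of the same half of the positive cone of $H^2(X;\mathbb R)^c$ as $\operatorname{Re}\omega_0$ and $\operatorname{Re}\omega_1$, so $\omega_1(f_*F)=\omega_1(F)>0$.

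Now $\omega_0(v)$ and $\omega_1(v)$ are $1-\rho(\sigma)$ times the areas of two discs that correspond under $f$. ∎

**4.2.2. Proposition.** *Suppose that the group $H$ of a wall crossed by the segment contains an anti-holomorphic involution $c$. Then $X^c$ has a loose component. If in addition $N=1$, then $\dim V\ge3$.*

*Proof.* An oval is born or dies on some component $F_t$ of $X_t^c$. Exchanging the two ends of the segment if necessary, assume that there is a birth on $F_t$, and consider the last one. Let $t_*$ be its time, $D$ the small disc bounded by the new oval, and $v=[D-\sigma D]$.

No oval is born inside $D$ afterwards. So, as long as $\partial D$ survives, $D$ stays away from the singular points and $D-\sigma D$ continues to represent $v$. The affine function $\omega_t(v)$ vanishes at $t_*$. Hence $\omega_0(v)/\omega_1(v)<0$, and by 4.2.1 the oval dies before $t=1$.

The area of $D$ is proportional to $t-t_*$. So the disc $D'$ that shrinks at the death is not $D$, and $F_t=D\cup D'$ is a sphere. It meets $B$ only along $\partial D$, and after the death it is disjoint from $B$. Thus $X_1$, and hence $X_0$, has a loose component.

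Now let $N=1$, so that $G=\mathbb D_n$ and $H\cap G^0=\langle\sigma\rangle$. The root systems of the birth wall and the death wall are generated by the $G^0$-translates of $v$ and of $v'=[D'-\sigma D']$, respectively. We show that they are orthogonal.

By the local model, the interior points of $D$ and $D'$ have trivial stabilizers in $G^0$, and $g\,\partial D$ meets $\partial D$ only for $g\in\langle\sigma\rangle$. Suppose that the interiors of $D$ and $gD'$ meet, where $g\in G^0$. A common point is fixed by $c$ and by $gcg^{-1}=g^2c$, so $g^2=1$. Then $g$ preserves $F_t$ and its only oval. Hence $g\in\langle\sigma\rangle$ and $g=1$, which is absurd.

So the cycles $v$ and $gv'$ are disjoint unless $g\in\langle\sigma\rangle$, and in that case they meet only along the oval. They leave $C$ in distinct normal directions, as $d$ is odd. Pushing the oval off itself in $C$ separates them.

The two orthogonal root systems give a negative definite plane in $V$. Hence $\dim V\ge3$. ∎

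### 4.3. Rational curves

**4.3.1. Lemma.** *In the situation of 3.1.1, let $c$ and $c'$ be involutions. Let $E_i\subset Z$ be disjoint real $(-2)$-curves without real points that $f$ maps onto $(-2)$-curves. If a root $\delta$ satisfies*
$$c_*\delta=\delta+\sum(\delta\cdot E_i)E_i,$$
*then $\omega(\delta)$ and $\omega'(f_*\delta)$ are not of opposite signs.*

*Proof.* Contract each $E_i$ to a node $x_1^2+x_2^2+x_3^2=0$, where $c$ is the coordinatewise conjugation. The nodes can be smoothed independently [BW], and hence over $\mathbb R$. Replace each of them with $x_1^2+x_2^2+x_3^2=\varepsilon$, $\varepsilon>0$.

This gives a real K3-surface $Z_\varepsilon$. Identify its homology with that of $Z$ so that the vanishing spheres correspond to the $E_i$. Its periods then tend to $\omega$ as $\varepsilon\to0$. The vanishing spheres are components of the real part. So the new real structure acts as $c_*$ composed with the reflections in the $E_i$, and it fixes $\delta$. Construct $Z'_\varepsilon$ in the same way.

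Since $\operatorname{Diff}(\mathbb{RP}^2)\simeq SO(3)$, after an equivariant isotopy $f$ is an isometry on each $E_i$ and a bundle isometry on its tubular neighborhood. Two such bundle isometries over the same map of $E_i$ differ by a function $E_i\to\mathbb R/2\pi\mathbb Z$ that is odd under the antipodal map. Such a function is homotopic, through odd functions, to $0$ or $\pi$. We may therefore assume that near each node $f$ is given by an element of $O(3)$, possibly composed with the conjugation.

These maps act on all the quadrics $\sum x_j^2=\varepsilon$. So $f$ yields an equivariant diffeomorphism $Z_\varepsilon\to Z'_\varepsilon$, which agrees with $f_*$ in homology modulo the classes $f(E_i)$. Apply 3.1.1 and let $\varepsilon\to0$. ∎

Let $Z$ and $Z'$ be the minimal resolutions of $X_0/N$ and $X_1/N$. They are K3-surfaces with Klein actions of $\mathbb D_n$. Each $\omega\in V$ descends to the quotient, and so defines a class $\tilde\omega$ on the resolution.

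**4.3.2. Lemma.** *After an equivariant isotopy, $f$ induces an equivariant diffeomorphism $\tilde f\colon Z\to Z'$ that takes exceptional curves to exceptional curves.*

*Proof.* Let $p$ be a point whose stabilizer $N_p$ is nontrivial. By an equivariant isotopy, make $f$ linear and orthogonal near $p$ in linearizing coordinates. The complex structure at $p$ and the pull-back of the one at $f(p)$ are then unit vectors in $\Lambda^+_p$.

If $G^0_p\neq N_p$, both vectors lie on the axis of a nontrivial rotation, so they agree up to sign. Otherwise $G_p$ acts on $\Lambda_p^+$ trivially, or through a half-turn whose axis is orthogonal to both vectors. Then a path in the factor $SU(2)_+\subset SO(4)$, commuting with $G_p$, carries one vector to the other.

Thus we can make $f$ holomorphic or anti-holomorphic near every such point, and then it lifts to the resolutions. ∎

**4.3.3. Proposition.** *Let $C$ be the odd curve associated with the first wall crossed by the segment. Then the image of $C$ in $X/N$ is irrational.*

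*Proof.* We may move $X_0$ along the segment until it is just before the wall, and use the model of 4.1 in $X_0$. For $v=[D-\sigma D]$ we have $\omega_0(v)/\omega_1(v)<0$. By 4.2.1, no anti-holomorphic element of $H$ fixes $D$ pointwise.

The group $H\cap N$ is cyclic, of some order $k$. The local quotient is
$$\hat x\hat y=w^k,\qquad \hat x=x^k,\quad \hat y=y^k,\quad w=z^d-\tau.$$
Fix an anti-holomorphic $c\in H$ with $\xi=1$. It induces an involution of $Z$, which we also denote by $c$. On the image of $O$ it acts as the rotation by $(-a\operatorname{sgn}\tau)^k=\pm1$. The sign is $-1$, since otherwise an element of $c(H\cap N)$ would fix $D$ pointwise.

Let $E_1\subset Z$ be the proper transform of the image of $C$. It is smooth, being fixed by $\sigma$. Suppose that it is rational. Then it is a real $(-2)$-curve. The involution $c$ acts freely on the image of $O$ and exchanges the two hemispheres that this circle bounds, so $E_1$ has no real points.

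Let $\tilde D$ be the proper transform of the image of $D$. Its shape depends on the parity of $k$.

- If $k=2l+1$, the middle chart of the resolution over the center of $D$ has coordinates $\alpha,\beta$ with $\hat x=\alpha^{l+1}\beta^l$, $\hat y=\alpha^l\beta^{l+1}$, $w=\alpha\beta$. There $\tilde D$ is the standard Lefschetz thimble $\beta=\pm\bar\alpha$.
- If $k=2l$, the middle exceptional curve $E_2$ over the center of $D$ has the coordinate $u=\hat x/w^l$. Since $a^k=-1$, the involution acts on it by $u\mapsto-1/\bar u$. So $E_2$ is real, has no real points, and is disjoint from $E_1$. Here $\tilde D$ is an annulus ending on the equator $|u|=1$.

Close $\tilde D$ up to a cycle $\delta$ by attaching a hemisphere $P_1$ of $E_1$ and, if $k$ is even, a hemisphere $P_2$ of $E_2$.

To compute $\delta^2$, frame $\tilde D$ and the boundaries of the hemispheres by the direction of $\operatorname{Im}z$. This framing is $c$-invariant up to sign. So the two hemispheres of $E_i$ have equal relative Euler numbers, and each of them contributes $-1$. The thimble contributes $-1$ and the annulus $0$. In both cases $\delta^2=-2$.

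Put $e_i=[P_i-c_*P_i]=\pm[E_i]$. Then
$$c_*\delta=\delta-\sum e_i,\qquad c_*e_i=-e_i.$$
The identity $\delta\cdot e_i=c_*\delta\cdot c_*e_i$ gives $\delta\cdot e_i=-1$. Hence $\delta$ satisfies the hypothesis of 4.3.1. The map $\tilde f$ takes $E_1$ to a curve fixed by $\sigma$ and $E_2$ to an exceptional curve, so 4.3.1 applies to $\tilde f$.

However, the image of $\delta-\sigma\delta$ in $X_0/N$ is $1/k$ times the image of $v$. Therefore
$$k\,(1-\rho(\sigma))\,\tilde\omega(\delta)=\omega(v)\qquad\text{for all }\omega\in V.$$
So $\tilde\omega_0(\delta)$ and $\tilde\omega_1(\tilde f_*\delta)=\tilde\omega_1(\delta)$ have opposite signs, contradicting 4.3.1. ∎

## 5. The proof

### 5.1. Proof of Theorem 1.4.2

Let $\psi$ be induced by an equivariant diffeomorphism. By 2.1.1, it suffices to show that the action on $X$ is exceptional whenever the segment crosses a wall.

Consider the first wall crossed; it is hidden by 3.1.2. The surface just before this wall is deformation equivalent to $X$, and conditions (1)–(3) of 1.4 are deformation invariant.

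Condition (2) holds by 4.3.3.

If $H$ contains an anti-holomorphic involution, then condition (3) holds by 4.2.2. Otherwise the anti-holomorphic elements of $H$ have isolated fixed points, see 4.1, and (3) holds again.

It remains to check (1). Since $d\mid n$, the order $n$ is not a power of two. The Galois conjugates of the $\rho$-eigenspace span a subspace of $L^N\otimes\mathbb C$ of dimension $\varphi(n)\dim V$.

- If $N\neq1$, then $\operatorname{rk}L^N\le14$ by Nikulin [Ni], and $\dim V\ge2$ because there is a wall.
- If $N=1$, then $\operatorname{rk}L^N=22$. All anti-holomorphic elements are involutions, so $\dim V\ge3$ by 4.2.2.

In both cases $\varphi(n)\le7$. The numbers $n$ with this property that are not powers of two are $3,5,6,7,9,10,12,14,18$. ∎

### 5.2. The remaining case

Exceptional actions exist. An example is the action of $\mathbb D_3$ on the triple covering of a real ellipsoid branched along a real curve of bidegree $(3,3)$ without real points.

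Corollary 3.1.2 holds for exceptional actions too. Thus any two diffeomorphic actions are connected, up to conjugation, by deformations and by the degenerations of 4.1.1. The events that our smooth invariants miss are those in which an irrational odd curve sweeps across a loose sphere or passes through an isolated fixed point. Whether such events can join two diffeomorphic actions that are inequivalent even up to conjugation remains open. By Theorem 1.4.3, such a pair would also be a pair of diffeomorphic actions that are not symplectically equivalent.
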